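# Global well posedness and scattering for quadratic elliptic and non-elliptic derivative nonlinear Schrödinger equations with small non-localized data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider derivative nonlinear Schrödinger equations of arbitrary signature in dimensions $n\ge4$. The nonlinearity may contain quadratic terms, and the data are small in $H^s$, with no decay or symmetry condition. Under an energy structure condition we prove global well posedness and the existence of the scattering operator. We also show that this condition is necessary for the quadratic part. This determines exactly which nonlinearities admit a small data theory in $H^s$, among all smooth nonlinearities in the elliptic case and among all quadratic ones in the non-elliptic case. The range $n\ge4$ is optimal. The main tool is a time-global estimate for the interaction of one dispersive wave with a sequence of unrelated high frequency waves.

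## 1 Introduction

This paper concerns the Cauchy problem
$$
iu_t+\Delta_\pm u=F(u,\bar u,\nabla u,\nabla\bar u),\qquad u(0)=u_0, \tag{1.1}
$$
on $\mathbb R\times\mathbb R^n$, where
$$
\Delta_\pm=\sum_{j=1}^n\varepsilon_j\partial_j^2,\qquad \varepsilon_j\in\{1,-1\}.
$$
Here $F$ is a smooth function of $(u,p)\in\mathbb C\times\mathbb C^n$, $p=\nabla u$, which vanishes together with its first derivatives at the origin. We write $F_2$ for its quadratic Taylor part. We ask for which $F$ all small data in $H^s$ give global solutions that scatter.

Earlier results come from three methods. The first is the energy method. Klainerman [16] and Klainerman and Ponce [17] obtained small global solutions of the elliptic equation when $\operatorname{Re}\partial F/\partial p=0$. Quadratic terms are allowed there if $n\ge5$, but the data must decay faster than a general $H^s$ function. Later work on quadratic terms in lower dimensions also uses localized data [6, 7, 25]. Ozawa and Zhai [24] dispensed with the decay for cubic $F$, under a structure condition.

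The second method uses the smooth effects of Kenig, Ponce and Vega [14, 15], and applies to every signature. For quadratic $F$ it requires weights, or $\ell^1$ summability over unit cubes [1, 22], even locally in time. Wang [27] made this method global. He proved global well posedness and scattering for small unweighted data, in every signature, when all terms of $F$ have degree at least $3+4/n$. Cubic terms were treated by Wang, Han and Huang [28]. Ifrim and Tataru [10] and Ifrim, Pineau and Tataru [9] have since obtained global solutions of cubic quasilinear equations with non-localized data.

The third method uses Fourier restriction spaces. It covers particular quadratic terms in the elliptic case, such as $\partial_j(\bar u^2)$ [8] and null forms [12], for which a contraction argument is possible.

The obstacle for general quadratic terms goes back to Takeuchi and Mizohata [23]. A high frequency wave feels the integral of $\partial F/\partial p$ along a long line. For cubic $F$ this integral is of size $\int|u|^2$, which the $H^s$ norm controls. For quadratic $F$ it is of size $\int|u|$, which the $H^s$ norm does not control. To our knowledge, global existence for small $H^s$ data was open, in every dimension and signature, for a nonlinearity as simple as $i(\operatorname{Re}u)\,\partial_1u$.

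### 1.1 Main results

We say that $F$ satisfies **(E)** if there is $\lambda\in\mathbb C$ such that
$$
\operatorname{Re}\frac{\partial F}{\partial p_j}=\varepsilon_j\operatorname{Re}(\lambda p_j),\qquad j=1,\dots,n. \tag{E}
$$
Here $\partial/\partial p_j$ is the Wirtinger derivative. The case $\lambda=0$ is Klainerman's condition. Let $S(t)=e^{it\Delta_\pm}$.

**Theorem 1.1.** *Let $n\ge4$ and let $s\ge n+14$ be an integer. Assume one of the following.*

(a) *$F$ satisfies* (E).

(b) *$F_2$ satisfies* (E)*, and either $\Delta_\pm$ is elliptic or $F_2$ does not depend on $\nabla\bar u$.*

*There are $\delta_0,C>0$ such that the following holds for $0<\delta\le\delta_0$, with $\theta=0$ if $n\ge5$ and $\theta=C\delta^2$ if $n=4$.*

(i) *If $\|u_0\|_{H^s}\le\delta$, then* (1.1) *has a unique solution $u\in C(\mathbb R;H^s)$, and*
$$
\sup_{t\in\mathbb R}\|u(t)\|_{H^{s-\theta}}+\sup_{|t|\le1}\|u(t)\|_{H^s}\le C\|u_0\|_{H^s}.
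$$
*The map $u_0\mapsto u$ is continuous from this ball to $C([-T,T];H^s)$ for every $T$.*

(ii) *There are $u_\pm\in H^{s-\theta}$ with $\|u(t)-S(t)u_\pm\|_{H^{s-\theta}}\to0$ as $t\to\pm\infty$.*

(iii) *If $\|u_-\|_{H^s}\le\delta$, there is exactly one solution $u\in C(\mathbb R;H^{s-\theta})$ of norm at most $C\delta$ which is asymptotic to $S(t)u_-$ as $t\to-\infty$. It scatters as $t\to+\infty$. Hence the scattering operator is defined on this ball, with values in $H^{s-\theta}$.*

**Theorem 1.2.** *Let $n\ge1$ and let $s\ge n+14$ be an integer. Suppose there are $\delta,T,M>0$ such that every Schwartz datum with $\|u_0\|_{H^s}\le\delta$ has a solution of* (1.1) *with $\|u\|_{L^\infty([0,T];H^s)}\le M$. Then $F_2$ satisfies* (E).

Together these theorems give a classification.

**Corollary 1.3.** *Let $n\ge4$ and let $s\ge n+14$ be an integer. Suppose that $\Delta_\pm$ is elliptic and $F$ is arbitrary, or that $\Delta_\pm$ is arbitrary and $F$ is quadratic. Then the conclusions of Theorem 1.1 hold if and only if $F_2$ satisfies* (E).

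We explain the idea of the proof for $F=i(\operatorname{Re}u)\partial_1u+u^2$. Let $v$ be the part of $u$ at frequency $N$, normalized in $L^2$, and let $W\approx|u|+|\nabla u|$. The energy method bounds the growth of $\|v\|_2^2$ by the *flux* $\iint W|v|^2\,dx\,dt$. For non-localized data, $W$ need not belong to $L^1_tL^\infty_x$, so we must use the dispersion of $v$.

The equation for $v$ contains a term of size $NW|v|$. Hence $v$ resembles a free wave only on time intervals where the flux is at most about $1/N$. Suppose that $K$ such intervals are needed. Our main estimate, Proposition 2.3, says that $K$ *unrelated* free waves on $K$ disjoint intervals have total flux $O(\delta\sqrt{K/N})$. Therefore
$$
K/N\lesssim\delta\sqrt{K/N},
$$
and the total flux $K/N$ is $O(\delta^2)$, uniformly in $N$. For $n=4$ the estimate contains a factor $\log N$, which produces the loss $\theta$.

### 1.2 Remarks on main results

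Condition (E) holds for every polynomial in $u,\bar u,\nabla\bar u$, for $i(\operatorname{Re}u)\partial_1u$, for complex multiples of $\sum\varepsilon_j(\partial_ju)^2$ and $\sum\varepsilon_j|\partial_ju|^2$, and for sums of these. It fails for $u\partial_1u$ and $\partial_1|u|^2$, and for $(\partial_1u)^2$ when $n\ge2$.

The restriction $n\ge4$ is necessary. The nonlinearity $|u|^2$ satisfies (E), but for $n\le3$ the data $-i\delta\langle x\rangle^{-k}\in H^\infty$, $n/2<k<2$, have no global solution. This is the test function argument of Ikeda and Inui [11], which does not depend on the signature.

Theorem 1.1 cannot be proved by a contraction argument in $H^s$, because the solution map need not be uniformly continuous. See Remark 5.1.

Some questions remain. We do not know what happens when $\Delta_\pm$ is non-elliptic, $F_2$ satisfies (E) and involves $\nabla\bar u$, and the higher order terms violate (E). We do not know whether the loss for $n=4$ is real. We have not tried to lower $s$, which is larger than in [27].

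Several ingredients are borrowed. Time intervals adapted to the frequency appear in [2, 19], directional norms in [13, 21], the decomposition of functions of bounded quadratic variation in [18], and frequency envelopes in [26]. The positive commutator and the removal of the $\nabla\bar u$ term follow [3, 5]. Strichartz estimates with the loss of one derivative are used as in [24]. The proof of Theorem 1.2 is the geometric optics argument of [23]; see [4, 20] for related nonlinear results. The new ingredients are Proposition 2.3 and its use in Section 3.

### 1.3 Notations

Put $Q(\xi)=\sum\varepsilon_j\xi_j^2$ and $\xi^*=(\varepsilon_1\xi_1,\dots,\varepsilon_n\xi_n)$. A *free wave* is a function $S(t)f$. The *spectrum* is the support of the spatial Fourier transform. If $v$ is a free wave, then so is its Galilean transform
$$
e^{-i(x\cdot\xi_0+tQ(\xi_0))}v(t,x+2t\xi_0^*),
$$
whose spectrum is translated by $-\xi_0$. When a coordinate $x_j$ is singled out, $x'$ denotes the others.

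The letters $N,M,L,\Lambda$ denote dyadic numbers $\ge1$ in Sections 2–4. We use smooth Littlewood–Paley operators $P_N$ with $\sum_NP_N=1$, localizing to $N/2\le|\xi|\le2N$ for $N\ge2$ and to $|\xi|\le2$ for $N=1$. The frequency-uniform operators $\Box_k$, $k\in\mathbb Z^n$, are smooth, satisfy $\sum_k\Box_k=1$, and localize to $B(k,\sqrt n)$.

We set $\mathcal H_1=L^2$. For $N\ge2$, $\mathcal H_N$ is the space of $L^2$ functions with spectrum in $\{|\xi|\ge N/2\}$. Finally,
$$
q=\frac{2n}{n-2},\qquad \ell(N)=\begin{cases}1,&n\ge5,\\ 1+\log N,&n=4.\end{cases}
$$
Implicit constants depend only on $n$, $s$ and $F$. In Sections 2–4 we assume $n\ge4$.

Section 2 contains the estimates for free waves, and Section 3 treats a linear equation with variable coefficients. Theorems 1.1 and 1.2 are proved in Sections 4 and 5.

## 2 Estimates for free waves

### 2.1 Smooth effects and the maximal function

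We use the following case of the theorem of Keel and Tao [29]. Let $U(y):L^2\to L^2$, $y\in\mathbb R$, be uniformly bounded, with $\|U(y)U(y')^*\|_{L^1\to L^\infty}\lesssim|y-y'|^{-\sigma}$ for some $\sigma>1$. Then the homogeneous and retarded Strichartz estimates hold in $L^2_yL^{2\sigma/(\sigma-1)}$. In particular, for every signature,
$$
\|S(t)f\|_{L^2_tL^q_x}\lesssim\|f\|_2,\qquad
\Big\|\int_{t_0}^tS(t-\tau)G(\tau)\,d\tau\Big\|_{L^2_tL^q_x}\lesssim\|G\|_{L^2_tL^{q'}_x}. \tag{2.1}
$$
If $|\xi_j|\ge\mu$ on the spectrum of $f$, Plancherel's identity in $(t,x')$ gives the smooth effect
$$
\|S(t)f\|_{L^\infty_{x_j}L^2_{t,x'}}\lesssim\mu^{-1/2}\|f\|_2. \tag{2.2}
$$
Let $g\in\mathcal H_N$ with $N\ge2$. Split $g$ into $n$ pieces such that $|\xi_j|\gtrsim N$ on the spectrum of the $j$-th piece. Then (2.2) gives
$$
\iint\langle(x-y)/R\rangle^{-2}|S(t)g(x)|^2\,dx\,dt\lesssim\frac RN\|g\|_2^2,\qquad y\in\mathbb R^n,\ R>0. \tag{2.3}
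$$
For a fixed real $\psi\in C_c^\infty$, let $K(t,x)$ be the convolution kernel of $S(t)\psi(D)^2$. The dispersive estimate and non-stationary phase give
$$
|K(t,x)|\lesssim\langle t\rangle^{-n/2}\langle x/\langle t\rangle\rangle^{-n}\lesssim(\langle t\rangle+|x|)^{-n/2}. \tag{2.4}
$$

**Lemma 2.1.** *We have*
$$
\|\Box_kS(t)f\|_{L^2_{x_j}L^\infty_{t,x'}}\lesssim\langle k\rangle^{1/2}\|\Box_kf\|_2. \tag{2.5}
$$
*If $f$ has spectrum in $B(4\sqrt n\,e_j,\sqrt n)$, then*
$$
\|S(t)f\|_{L^2_{x_j}L^4_{t,x'}}\lesssim\|f\|_2. \tag{2.6}
$$

**Proof.** By (2.4) and Galilean invariance, the $TT^*$ kernel for (2.5) is bounded by
$$
C(\langle t\rangle+|x-2tk^*|)^{-n/2}\lesssim\langle x_j/\langle k\rangle\rangle^{-n/2}.
$$
Its integral in $x_j$ is $O(\langle k\rangle)$, so Young's inequality gives (2.5).

For (2.6), let $\psi=1$ on the given ball, with $\operatorname{supp}\psi\subset\{\xi_j\ge1\}$. Let $U(y)f$ be the restriction of $S(t)\psi(D)f$ to $x_j=y$, viewed as a function of $(t,x')$. By (2.2), $U(y)$ is bounded on $L^2$. By (2.4), the kernel of $U(y)U(y')^*$ is $O(|y-y'|^{-2})$. Apply the Keel–Tao theorem with $\sigma=2$. $\square$

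### 2.2 Interaction with one high frequency wave

**Lemma 2.2.** *Let $A$ be a free wave with spectrum in $B(0,2\sqrt n)$, and let $g\in\mathcal H_N$. Then*
$$
\iint|A|\,|S(t)g|^2\,dx\,dt\lesssim N^{-1/2}\|A(0)\|_2\|g\|_2^2.
$$

**Proof.** Put $v=S(t)g$. The integral is at most $\|A\|_{L^2L^n}\|v\|_{L^2L^q}\|v\|_{L^\infty L^2}$. Since $q\le n$, Bernstein's inequality and (2.1) prove the lemma for bounded $N$. We may therefore assume that $N$ is large.

Choose $\chi\in L^1$ with $\chi\gtrsim\langle x\rangle^{-n-1}$ and spectrum in the unit ball. For example, take $\chi=\langle x\rangle^{-n-1}*|\varphi|^2$, where $\varphi\ne0$ is a Schwartz function with spectrum in $B(0,1/2)$. Then $|A|\lesssim\chi*|A|$. Since $\chi*|A|$ is nonnegative and has spectrum in the unit ball,
$$
\int|A||v|^2\,dx\lesssim\sum_{|k-k'|\lesssim1}\int(\chi*|A|)\,|\Box_kv|\,|\Box_{k'}v|\,dx\lesssim\sum_k\int(\chi*|A|)\,|\Box_kv|^2\,dx .
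$$
By translation invariance it suffices to prove the lemma for $\Box_kv$, where $|k|\gtrsim N$.

Choose $j$ with $|k_j|\gtrsim N$, and apply the Galilean transform with $\xi_0=k-4\sqrt n\,e_j$ to both waves. The integral is unchanged. The transform of $A$ has $|\xi_j|\gtrsim N$ on its spectrum, and (2.6) applies to the transform of $\Box_kv$. We conclude by Hölder's inequality, placing the first wave in $L^\infty_{x_j}L^2_{t,x'}$ and the second, twice, in $L^2_{x_j}L^4_{t,x'}$. $\square$

### 2.3 Interaction with a chain of waves

A *chain* is a finite family $(I_l,N_l,g_l)$ in which the $I_l$ are non-overlapping bounded intervals, $g_l\in\mathcal H_{N_l}$ and $\|g_l\|_2\le1$. Its *cost* is
$$
\Sigma=\sum_l\frac{\ell(N_l)}{N_l}.
$$

**Proposition 2.3.** *For every chain and every $k\in\mathbb Z^n$,*
$$
\sum_l\int_{I_l}\!\int|\Box_kS(t)f|\,|S(t)g_l|^2\,dx\,dt\lesssim\langle k\rangle^{1/2}\|\Box_kf\|_2\,\Sigma^{1/2}.
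$$

**Proof.** *Step 1: reduction.* Apply the Galilean transform with $\xi_0=k$ to all the waves. If $N_l\ge\max(2,4|k|)$, the new $g_l$ belongs to $\mathcal H_{N_l/2}$. Otherwise we regard it as an element of $\mathcal H_1$. The new cost is $O(\langle k\rangle\Sigma)$. So it suffices to consider a free wave $A$ with spectrum in $B(0,\sqrt n)$.

Take a real $\psi\in C_c^\infty(B(0,2\sqrt n))$ equal to $1$ on $B(0,\sqrt n)$. Write $A=\sigma|A|$ with $|\sigma|=1$, and put
$$
\rho_l=\mathbf 1_{I_l}|S(t)g_l|^2,\qquad h_l=\int S(-t)\psi(D)(\sigma\rho_l)(t)\,dt .
$$
The sum to be estimated equals $\langle\sum_lh_l,A(0)\rangle$. Thus we must prove
$$
\Big\|\sum_lh_l\Big\|_2^2\lesssim\Sigma. \tag{2.7}
$$
By Lemma 2.2 and duality,
$$
\|h_l\|_2\lesssim N_l^{-1/2}. \tag{2.8}
$$

*Step 2: distant intervals.* Number the intervals so that $|I_1|\le|I_2|\le\cdots$. For $l'>l$, we call $l'$ *close to* $l$ if $\operatorname{dist}(I_l,I_{l'})<|I_l|$, and *far from* $l$ otherwise. At most two indices are close to a given $l$, one on each side of $I_l$.

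Let $t$ be at distance $R\ge|I_l|$ from $I_l$. Then $|t-\tau|\sim R$ for all $\tau\in I_l$. By (2.4), (2.3) and conservation of the $L^2$ norm,
$$
\iint|K(t-\tau,x-y)|\,\rho_l(\tau,y)\,dy\,d\tau\lesssim\langle R\rangle^{-n/2}\min\Big(\frac{\langle R\rangle}{N_l},\,|I_l|\Big).
$$
When $N_l=1$ the minimum is $|I_l|$, and (2.3) is not needed. Since $\sum_{l'}\int\rho_{l'}(t,x)\,dx\le1$ for almost every $t$, we obtain
$$
\sum_{l'\text{ far from }l}|\langle h_l,h_{l'}\rangle|
\lesssim\int_{|I_l|}^\infty\langle R\rangle^{-n/2}\min\Big(\frac{\langle R\rangle}{N_l},\,|I_l|\Big)\,dR
\lesssim\frac{\ell(N_l)}{N_l}. \tag{2.9}
$$
In the last inequality we use the first entry of the minimum if $n\ge5$. If $n=4$, we use the first entry for $R\le N_l|I_l|$ and the second for larger $R$.

*Step 3: close intervals.* For a set $\mathcal S$ of indices, let $\Sigma(\mathcal S)$ be the cost of the corresponding subchain. Let $D$ be the maximum of
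$$
\Sigma(\mathcal S)^{-1}\Big\|\sum_{l\in\mathcal S}h_l\Big\|_2^2
$$
over the finitely many nonempty $\mathcal S$, and fix a set $\mathcal S$ at which it is attained. For $l'\in\mathcal S$, let $\mathcal S_{l'}$ consist of those $l\in\mathcal S$, $l<l'$, to which $l'$ is close. Each $l$ lies in at most two of these sets.

Expanding the square and using (2.8) and (2.9), we find
$$
\begin{aligned}
D\,\Sigma(\mathcal S)&\le C\Sigma(\mathcal S)+2\sum_{l'\in\mathcal S}\|h_{l'}\|_2\Big\|\sum_{l\in\mathcal S_{l'}}h_l\Big\|_2\\
&\le C\Sigma(\mathcal S)+C\sum_{l'\in\mathcal S}N_{l'}^{-1/2}\big(D\,\Sigma(\mathcal S_{l'})\big)^{1/2}
\le C(1+\sqrt D)\,\Sigma(\mathcal S).
\end{aligned}
$$
Hence $D\lesssim1$, which proves (2.7). $\square$

## 3 Time-global estimates for a linear equation

### 3.1 Weights

Let $I$ be a compact interval. A function $W\ge0$ on $I\times\mathbb R^n$ is a *weight of size* $\varrho$ if
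$$
W(t,x)\lesssim\langle x-y\rangle^{n+1}W(t,y),\qquad \|W\|_{L^2_{x_j}L^\infty_{t,x'}}\lesssim\varrho\quad(1\le j\le n), \tag{3.1}
$$
and if every chain with intervals in $I$ satisfies
$$
\sum_l\int_{I_l}\!\int W|S(t)g_l|^2\,dx\,dt\lesssim\varrho\,\Sigma^{1/2}. \tag{3.2}
$$
By (3.1), $\|W\|_\infty\lesssim\varrho$. At any time where $W$ vanishes, all the coefficients below vanish too, and we read $0/0$ as $0$.

For $f\in C(I';L^2)$, put
$$
\|f\|_{V^2}^2=\sup_t\|f(t)\|_2^2+\sup_{t_0<t_1<\cdots}\sum_i\|f(t_{i+1})-f(t_i)\|_2^2 .
$$
For a compact interval $I'\subset I$, define
$$
\mu_N(I')=\sup\Big\{\int_{I'}\!\int W|S(t)f(t)|^2\,dx\,dt:\ f\in C(I';\mathcal H_N),\ \|f\|_{V^2}\le1\Big\}.
$$
This quantity is monotone and subadditive in $I'$, and it is at most $\|W\|_\infty|I'|$. In particular, it depends continuously on the endpoints of $I'$.

**Lemma 3.1.** *For non-overlapping intervals $I_l\subset I$,*
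$$
\sum_l\mu_{N_l}(I_l)\lesssim\varrho\Big(\sum_l\frac{\ell(N_l)}{N_l}\Big)^{1/2}.
$$

**Proof.** Let $f_l$ be admissible in the definition of $\mu_{N_l}(I_l)$, and let $\Sigma=\sum_l\ell(N_l)/N_l$. For $m\ge0$, approximate $f_l$ by the step function $f_l^m$ which is reset to the current value of $f_l$ whenever the error reaches $2^{-m}$. It has at most $4^m+1$ steps. Put $f_l^{-1}=0$.

Then $f_l=\sum_{m\ge0}(f_l^m-f_l^{m-1})$. The $m$-th term has $O(4^m)$ steps, with values in $\mathcal H_{N_l}$ of norm $O(2^{-m})$. For fixed $m$, these steps, taken over all $l$ and normalized, form a chain of cost $O(4^m\Sigma)$. By (3.2) and Minkowski's inequality,
$$
\Big(\sum_l\int_{I_l}\!\int W|S(t)f_l|^2\Big)^{1/2}\lesssim\sum_{m\ge0}2^{-m}\big(\varrho\,2^m\Sigma^{1/2}\big)^{1/2}\lesssim\big(\varrho\,\Sigma^{1/2}\big)^{1/2}.\qquad\square
$$

### 3.2 The linear estimate

Consider the following system for a $\mathbb C^d$-valued function $V$:
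$$
iV_t+\Delta_\pm V=i\beta\cdot\nabla V+c\cdot\nabla\bar V+B_1V+B_2\bar V+J\mathcal LV. \tag{3.3}
$$
Here $\beta$ is a real vector field, $c$ is a complex vector field, and $B_1,B_2$ are matrices. The expression $\mathcal LV$ is linear in $V,\bar V,\nabla V,\nabla\bar V$, and $J$ is either $P_{\le L}$ or the identity. We make three assumptions.

* The coefficients $\beta,c,B_1,B_2$, their spatial derivatives of order at most two, and $\partial_tc$ are $O(W)$.
* The coefficients of $\mathcal L$ and their spatial derivatives of order at most two are $O(W^2)$.
* Either $\mathcal L=0$, or $c=0$, or $\Delta_\pm$ is elliptic.

An *envelope* is a positive sequence $(\gamma_N)$ with $\gamma_M\le\max(M/N,N/M)^{1/4}\gamma_N$ for all $M,N$.

**Proposition 3.2.** *Let $W$ be a weight on $I$ of sufficiently small size $\varrho$, and let $V\in C(I;H^1)$ solve* (3.3)*. Suppose that $\|P_NV(t_0)\|_2\le\gamma_N$ for some $t_0\in I$ and some envelope $(\gamma_N)$. Then*
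$$
\sup_{t\in I}\|P_NV(t)\|_2\le CN^{\vartheta}\gamma_N,
$$
*where $\vartheta=C\varrho^2$ if $n=4$, and $\vartheta=0$ if $n\ge5$ or $|I|\le1$. The constant $C$ does not depend on $I$ or $L$.*

**Proof.** The hypotheses are invariant under $V(t)\mapsto\bar V(-t)$, so we may assume that $t_0$ is the left endpoint of $I$. We shall fix a small constant $\eta$, and we assume $\varrho\le\eta$.

Put $V_N=P_NV$. On a subinterval $I'$, with $\|\cdot\|$ the norm of $L^2(I'\times\mathbb R^n)$, define
$$
E_N=\sup_{I'}\|V_N(t)\|_2,\qquad \Phi_N=\|W^{1/2}V_N\|,\qquad \Gamma_N=N^{1/2}\|WV_N\|.
$$
If $\mathcal L=0$, we set $\Gamma_N=0$ instead. For any sequence $(a_N)$, write $\tilde a_N=\sum_M\min(M/N,N/M)\,a_M$.

*Step 1: frequency localization.* We claim that
$$
i\partial_tV_N+\Delta_\pm V_N=G_N:=i\beta\cdot\nabla V_N+c\cdot\nabla\bar V_N+R_N+R_N', \tag{3.4}
$$
where $R_N'=P_NJ\mathcal LV$ and
$$
\|W^{-1/2}R_N\|\lesssim\tilde\Phi_N,\qquad \|W^{-1}R_N'\|\lesssim N^{1/2}\tilde\Gamma_N,\qquad \|W^{-1/2}G_N\|\lesssim N\tilde\Phi_N. \tag{3.5}
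$$

By (3.1), convolution with a rapidly decreasing kernel at scale $1/N$ is bounded on $L^2(W^a\,dx)$ for $|a|\le2$, uniformly in $t$ and $N$. Decompose $V=\sum_MV_M$.

If $M\sim N$, the mean value theorem bounds $|[P_N,\beta]\cdot\nabla V_M|$ by $W$ times such a convolution of $|V_M|$. The same holds for $c$. The terms with $B_1$, $B_2$ and $\mathcal L$ are estimated directly.

If $M/N\notin[1/8,8]$, only frequencies $\gtrsim\max(M,N)$ of the coefficients contribute. That part of a coefficient is $O(\max(M,N)^{-2}W)$, or $O(\max(M,N)^{-2}W^2)$ in the case of $\mathcal L$. After one derivative falls on $V_M$, there remains a factor $\max(M,N)^{-1}\le\min(M/N,N/M)$. These bounds prove (3.5); for its last inequality we also use $W^2\lesssim W$.

*Step 2: subdivision of time.* Fix $\Lambda$, and let $\Omega(I')$ be the supremum of $\sum_l1/N_l$ over all families of non-overlapping intervals $I_l\subset I'$ and frequencies $N_l\le\Lambda$ such that
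$$
\mu_{N_l}(I_l)\ge\eta/N_l .
$$
By Lemma 3.1, every such family satisfies $\eta\sum1/N_l\lesssim\varrho\,(\ell(\Lambda)\sum1/N_l)^{1/2}$. Also $|I_l|\gtrsim\eta/(\varrho N_l)$. Consequently
$$
\Omega(I)\lesssim\min\big(\eta^{-2}\varrho^2\ell(\Lambda),\ \eta^{-1}\varrho|I|\big). \tag{3.6}
$$

The function $\Omega$ is superadditive. The lengths of the $I_l$ are bounded below, so a sufficiently small displacement of one endpoint of $I'$ changes $\Omega(I')$ by at most $1$. We can therefore cut $I$ into consecutive intervals with $\Omega\le3$, all but the last of which have $\Omega\ge1$. Their number is
$$
\nu\le1+\Omega(I).
$$
In Steps 3 and 4, $I'$ is one of these intervals and $N\le\Lambda$.

*Step 3: the flux.* By continuity of $\mu_N$, we can cut $I'$ into intervals $I''$ with $\mu_N(I'')=\eta/N$, followed by a last one with $\mu_N(I'')\le\eta/N$. Since $\Omega(I')\le3$, there are at most $3N+1$ of them.

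Put $f(t)=S(-t)V_N(t)$, and let $[\tau,\tau']\subset I''$. Testing Duhamel's formula against unit vectors in $\mathcal H_N$ gives
$$
\|f(\tau')-f(\tau)\|_2\lesssim(\eta/N)^{1/2}\|W^{-1/2}G_N\|_{L^2([\tau,\tau']\times\mathbb R^n)}.
$$
Hence
$$
\|f\|_{V^2(I'')}^2\lesssim E_N^2+\frac\eta N\|W^{-1/2}G_N\|^2_{L^2(I''\times\mathbb R^n)}.
$$
By the definition of $\mu_N$,
$$
\int_{I''}\!\int W|V_N|^2\lesssim\frac\eta NE_N^2+\frac{\eta^2}{N^2}\|W^{-1/2}G_N\|^2_{L^2(I''\times\mathbb R^n)}.
$$
Summing over $I''$ and using (3.5), we get
$$
\Phi_N\lesssim\eta^{1/2}E_N+\eta\,\tilde\Phi_N. \tag{3.7}
$$

*Step 4: the smooth effect.* We show that
$$
\Gamma_N\lesssim\varrho^{1/2}\big(E_N+\tilde\Phi_N+\tilde\Gamma_N\big). \tag{3.8}
$$
We may assume $\mathcal L\ne0$. We may also assume that $N$ is large, since $\Gamma_N\lesssim(N\varrho)^{1/2}\Phi_N$.

Write $V_N$ as a sum of $2n$ terms $U=\pi(D/N)V_N$, where $\pi\in C_c^\infty(\{\pm\xi_j>0\})$ for some $j$ and some sign. As in Step 1, $U$ satisfies
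$$
iU_t+\Delta_\pm U=G=i\beta\cdot\nabla U+c\cdot\nabla\overline{U'}+R+R',
$$
where $U'=\bar\pi(-D/N)V_N$ and $R,R',G$ obey (3.5).

Let $w(x_j)=\sup_{t,x'}W$, and let $m(x_j)$ be the primitive of $w^2*\langle\cdot\rangle^{-2}$ that vanishes at $-\infty$. By (3.1),
$$
W^2\lesssim m',\qquad |m''|\lesssim m',\qquad m'(y)\lesssim\langle y-y'\rangle^2m'(y'),\qquad |m|+|m'|\lesssim\varrho^2 .
$$
We have the identity
$$
\frac d{dt}\int m|U|^2=2\varepsilon_j\int m'\operatorname{Im}(\bar U\cdot\partial_jU)+2\operatorname{Im}\int m\,\bar U\cdot G. \tag{3.9}
$$

On the spectrum of $U$, write $\pm\xi_j=\zeta(\xi_j)^2$, where $\zeta$ is a real smooth symbol of size $N^{1/2}$ localized at scale $N$. The commutator $[\zeta(D_j),m']$ gains a factor $N^{-1}$. Thus, for large $N$,
$$
\pm\int m'\operatorname{Im}(\bar U\cdot\partial_jU)\ge\int m'|\zeta(D_j)U|^2-C\int m'|U|^2\gtrsim N\int W^2|U|^2 .
$$

Now integrate (3.9) over $I'$. The boundary terms are $O(\varrho^2E_N^2)$. After an integration by parts, the term with $\beta$ is $O(\varrho^2\Phi_N^2)$. By (3.5), the terms with $R$ and $R'$ are $O(\varrho^2(\tilde\Phi_N^2+\tilde\Gamma_N^2))$. This proves (3.8) if $c=0$.

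If $c\ne0$, then $\Delta_\pm$ is elliptic. It remains to bound $\iint\kappa\,U\cdot\partial_kU'$, where $\kappa=m\bar c_k$. Put $Y=\Delta_\pm^{-1}\partial_kU'$ and $G_Y=iY_t+\Delta_\pm Y$. Then $Y$ is obtained from $V_N$ by a multiplier of size $1/N$, so $\|W^{-1/2}G_Y\|\lesssim\tilde\Phi_N$. Integrating by parts,
$$
\begin{aligned}
\frac d{dt}\int\kappa\,U\cdot Y={}&2i\int\kappa\,U\cdot\partial_kU'-i\int\kappa\,(G\cdot Y+U\cdot G_Y)\\
&+O\Big(\int\big(|\kappa_t|+|\nabla\kappa|+|\nabla^2\kappa|\big)\,|U|\,\big(|Y|+|\nabla Y|\big)\Big).
\end{aligned}
$$
The function $\kappa$ and the displayed derivatives are $O(\varrho^2W)$. Therefore
$$
\Big|\iint\kappa\,U\cdot\partial_kU'\Big|\lesssim\varrho^2\big(E_N^2+\tilde\Phi_N^2\big),
$$
and (3.8) follows.

*Step 5: energy and iteration.* Put $e_N=\Phi_N+\Gamma_N$. Since $\beta$ is real,
$$
\operatorname{Im}\int(i\beta\cdot\nabla V_N)\cdot\bar V_N=-\frac12\int(\operatorname{div}\beta)\,|V_N|^2 .
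$$
Also
$$
\int(c\cdot\nabla\bar V_N)\cdot\bar V_N=-\frac12\int(\operatorname{div}c)\,\bar V_N\cdot\bar V_N .
$$
Let $t'$ be the left endpoint of $I'$. These identities and (3.4)–(3.5) give the first inequality below, and (3.7)–(3.8) give the second:
$$
E_N\le\|V_N(t')\|_2+C\tilde e_N,\qquad e_N\le C\eta^{1/2}(E_N+\tilde e_N),\qquad N\le\Lambda. \tag{3.10}
$$

Let $(d_M)$ satisfy $d_M\ge\gamma_M$ and $d_M\le\max(M/N,N/M)^{1/2}d_N$ for all $M,N$. Then $\tilde e_N\lesssim d_N\sup_Me_M/d_M$. We now fix $\eta$ so small that (3.10) implies
$$
\sup_{N\le\Lambda}\frac{E_N+e_N}{d_N}\le C\Big(\sup_{N\le\Lambda}\frac{\|V_N(t')\|_2}{d_N}+\sup_{M>\Lambda}\frac{e_M}{d_M}\Big).
$$

Iterate this over the $\nu$ intervals of Step 2. From now on $E_N$ and $e_N$ refer to the whole of $I$. By (3.6), $C^\nu\lesssim\Lambda^{\vartheta/2}$, with $\vartheta$ as in the statement. Thus
$$
\sup_{N\le\Lambda}\frac{E_N+e_N}{d_N}\le C\Lambda^{\vartheta/2}\Big(1+\sup_{M>\Lambda}\frac{e_M}{d_M}\Big). \tag{3.11}
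$$

We may assume $\vartheta\le1/8$. Put
$$
X=\sup_M\frac{E_M+e_M}{M^\vartheta\gamma_M}.
$$
This is finite, because $V\in C(I;H^1)$ and $\gamma_M\ge M^{-1/4}\gamma_1$. Given $N$, apply (3.11) with $\Lambda=\Lambda_0N^2$ and $d_M=\gamma_M\max(1,M/N)^{1/4}$. Then
$$
\sup_{M>\Lambda}\frac{e_M}{d_M}\le X\Lambda^{\vartheta-1/4}N^{1/4}\le X\Lambda_0^{\vartheta-1/4}.
$$
Taking the supremum over $N$, we obtain
$$
X\le C\Lambda_0^{\vartheta/2}+C\Lambda_0^{-1/16}X .
$$
A large fixed $\Lambda_0$ gives $X\lesssim1$. $\square$

## 4 Proof of Theorem 1.1

*Step 1: reduction to $\lambda=0$.* Let $\lambda$ be the constant in (E). Put $w=\Psi(u)$, where $\Psi(0)=0$ and $\Psi'(u)=e^{-\lambda u/2}$. Then
$$
iw_t+\Delta_\pm w=\Psi'(u)\Big(F-\frac\lambda2\sum_j\varepsilon_j(\partial_ju)^2\Big).
$$
Near the origin, the right side is a smooth function of $(w,\nabla w)$. Its derivative with respect to $\partial_jw$ is $\partial F/\partial p_j-\lambda\varepsilon_jp_j$. Its quadratic part is $F_2-\frac\lambda2\sum\varepsilon_jp_j^2$.

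For $\sigma>n/2$, $\Psi$ is a bi-Lipschitz map near $0$ in $H^\sigma$, and $\|\Psi(u)-u\|_{H^\sigma}\lesssim\|u\|_\infty\|u\|_{H^\sigma}$. A function that scatters in $H^\sigma$ tends to zero in $L^\infty$. Hence $u$ and $w$ have the same asymptotic states, and it suffices to treat $w$.

We may thus assume that, near the origin,
$$
F=F^\sharp+F^\flat,\qquad \operatorname{Re}\frac{\partial F^\sharp}{\partial p}=0,
$$
and that $F^\flat$ vanishes to third order. In case (a) we take $F^\flat=0$, and in case (b) we take $F^\sharp=F_2$. We study
$$
iu_t+\Delta_\pm u=\mathcal N(u):=F^\sharp+JF^\flat, \tag{4.1}
$$
where $J=P_{\le L}$ or $J=1$. The choice $J=1$ gives (1.1).

*Step 2: construction of a weight.* Let $V=(D^\alpha u)_{|\alpha|\le s}$. By the chain rule, for $|\alpha|\le s$,
$$
D^\alpha F=\frac{\partial F}{\partial p}\cdot\nabla D^\alpha u+\frac{\partial F}{\partial\bar p}\cdot\nabla D^\alpha\bar u+(B_1V+B_2\bar V)_\alpha. \tag{4.2}
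$$
The entries of $B_1$ and $B_2$ are smooth functions of the derivatives of $u$ of order at most $s/2+1$, and they vanish at the origin. To see this, put the factor with the most derivatives into $V$ in each remaining product. The same formula holds for $F^\sharp$ and for $F^\flat$. For $F^\flat$, all the coefficients vanish to second order.

Let $u\in C(I;H^{s-1})$ solve (4.1) on a compact interval $I\ni t_0$, and suppose that $\|u\|_{L^\infty(I;H^{s-1})}\le\varrho$ with $\varrho$ small. Put
$$
Z=\|u\|_{L^2(I;W^{s-2,q})}<\infty,\qquad a=\sum_{|\alpha|\le s/2+1}|D^\alpha u| .
$$
The chain rule gives
$$
|D^\alpha F^\sharp|+|D^\alpha F^\flat|\lesssim a\sum_{|\alpha'|\le|\alpha|+1}|D^{\alpha'}u|,\qquad|\alpha|\le s-2.
$$
Since $q\le n$, Sobolev embedding gives $\|a\|_{L^2L^n}\lesssim Z$. Now $1/q'=1/2+1/n$ and $1/2=1/q+1/n$, so
$$
\|\mathcal N(u)\|_{L^2W^{s-2,q'}}\lesssim\varrho Z,\qquad \|\mathcal N(u)\|_{L^1H^{s-3}}\lesssim Z^2 .
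$$
By (2.1) and absorption of $\varrho Z$, we get $Z\lesssim\|S(t-t_0)u(t_0)\|_{L^2(I;W^{s-2,q})}$. Therefore
$$
\|\mathcal N(u)\|_{L^1(I;H^{s-3})}\lesssim\|S(t-t_0)u(t_0)\|^2_{L^2(I;W^{s-2,q})}\lesssim\varrho^2 . \tag{4.3}
$$

Let $r=s/2+3$, and define
$$
W=\sum_k\langle k\rangle^r\,\langle x\rangle^{-n-1}*|\Box_ku| .
$$
Then $|D^\alpha u|\lesssim W$ for $|\alpha|\le r$, and the first condition in (3.1) holds. By Duhamel's formula,
$$
|\Box_ku(t)|\le|\Box_kS(t-t_0)u(t_0)|+\int_I|\Box_kS(t-\tau)\mathcal N(u)(\tau)|\,d\tau .
$$
Apply (2.5) and Proposition 2.3 to each free wave on the right and to its spatial translates. Since $s-3>r+1/2+n/2$, we have
$$
\sum_k\langle k\rangle^{r+1/2}\|\Box_kf\|_2\lesssim\|f\|_{H^{s-3}}.
$$
Together with (4.3), this shows that $W$ is a weight of size $\varrho$.

By (4.1), $|u_t|+|\nabla u_t|\lesssim W$. Hence (4.2) shows that $V$ solves a system (3.3) satisfying the three assumptions of Section 3.2. Here
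$$
i\beta=\frac{\partial F^\sharp}{\partial p},\qquad c=\frac{\partial F^\sharp}{\partial\bar p},
$$
and $\mathcal L$ collects the terms coming from $F^\flat$.

*Step 3: global existence.* Let $0<\|u_0\|_{H^s}\le\delta$, and define the envelope
$$
\gamma_N=\sum_M\min(M/N,N/M)^{1/4}\sum_{|\alpha|\le s}\|P_MD^\alpha u_0\|_2 .
$$
It satisfies $\sum\gamma_N^2\lesssim\|u_0\|_{H^s}^2$.

Take $J=P_{\le L}$, and solve (4.1) with datum $Ju_0$. As long as $\|u\|_{W^{2,\infty}}$ is small, the integrations by parts used for (3.10) and Moser's inequalities give
$$
\frac d{dt}\|u\|_{H^k}^2\le C_{k,L}\|u\|_{H^k}^2
$$
for all large $k$. The classical energy method therefore produces an $H^\infty$ solution $u^L$, which continues as long as its $W^{2,\infty}$ norm stays small.

On any compact interval containing $0$ on which $\|u^L\|_{H^{s-1}}\le\varrho=C_1\delta$, Step 2 and Proposition 3.2 yield
$$
\sum_{|\alpha|\le s}\|P_ND^\alpha u^L(t)\|_2\le\min\big(CN^\theta,\ C^{1+|t|}\big)\,\gamma_N. \tag{4.4}
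$$
The second bound comes from iterating over intervals of length one. For small $\delta$, the first bound gives $\|u^L\|_{H^{s-1}}\le C_0\delta$, with $C_0$ independent of $C_1$. Choose $C_1=2C_0$. By continuity, $u^L$ is global and (4.4) holds for all $t$.

On bounded time intervals, $u^L$ is bounded in $H^s$ and $\partial_tu^L$ is bounded in $H^{s-2}$, uniformly in $L$. So a subsequence converges locally uniformly, with two spatial derivatives, to a solution $u$ of (1.1). This solution satisfies (4.4). Each $P_Nu$ is continuous in $H^s$, and (4.4) controls the high frequencies locally uniformly in time. Thus $u\in C(\mathbb R;H^s)$, with the bounds in (i).

*Step 4: uniqueness and continuous dependence.* Let $u,\tilde u\in C(I;H^{s-1})$ be solutions of (1.1) of norm $O(\delta)$, with weights $W$ and $\tilde W$. Their difference solves a scalar equation (3.3), with $J=1$ and weight $W+\tilde W$. Its coefficients are the averages of the first derivatives of $F^\sharp$ and $F^\flat$ over the segment joining $(u,\nabla u)$ to $(\tilde u,\nabla\tilde u)$. In particular, $\beta$ is real. Proposition 3.2 gives
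$$
\|u-\tilde u\|_{L^\infty(I;H^{-1})}\lesssim\|u(t_0)-\tilde u(t_0)\|_2,\qquad t_0\in I. \tag{4.5}
$$

A solution in $C(I;H^s)$ that agrees with ours at some time is small near that time. So (4.5) and a continuity argument prove uniqueness.

If a sequence of data converges in $H^s$, its envelopes converge in $\ell^2$. Then (4.4) controls the high frequencies uniformly, and (4.5) controls the low frequencies. This proves continuous dependence and completes (i).

*Step 5: scattering.* By (4.3), $S(-t)u(t)$ converges in $H^{s-3}$ as $t\to\pm\infty$. By (4.4), it converges in $H^{s-\theta}$. This proves (ii).

For (iii), let $u^k$, $k\in\mathbb N$, be the global solution with $u^k(-k)=S(-k)u_-$. The first bound in (4.4) holds for every $u^k$, with the envelope of $u_-$. For $k'>k$, (4.3) on $[-k',-k]$ gives
$$
\|u^{k'}(-k)-S(-k)u_-\|_2\lesssim\|S(t)u_-\|^2_{L^2((-\infty,-k];W^{s-2,q})}. \tag{4.6}
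$$
The right side tends to zero as $k\to\infty$. By (4.5), $(u^k)$ is a Cauchy sequence in $L^\infty(\mathbb R;H^{-1})$. By (4.4), it converges in $L^\infty(\mathbb R;H^{s-\theta})$ to a solution $u$ satisfying the same frequency bounds.

As in (ii), $u$ scatters in both time directions. By (4.6), its asymptotic state at $-\infty$ is $u_-$. Uniqueness follows from (4.5) on letting $t_0\to-\infty$. $\square$

## 5 Proof of Theorem 1.2

*Step 1: a high frequency limit.* Fix Schwartz functions $\phi,\psi$ with $\|\phi\|_{H^s}\le\delta/2$ and $\|\psi\|_2=\delta/4$. Fix also a unit vector $\omega$ with $Q(\omega)\ne0$. For large $N$, the datum
$$
\phi+N^{-s}e^{iN\omega\cdot x}\psi
$$
has $H^s$ norm at most $\delta$. Let $u^N$ be a corresponding solution as in the hypothesis.

By (4.2), $v=(\omega\cdot\nabla)^su^N$ satisfies
$$
iv_t+\Delta_\pm v=b^N\cdot\nabla v+c^N\cdot\nabla\bar v+O_{L^\infty L^2}(1), \tag{5.1}
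$$
where $b^N$ and $c^N$ are $\partial F/\partial p$ and $\partial F/\partial\bar p$ evaluated at $u^N$. Since $\partial_tu^N$ is bounded in $H^{s-2}$, we have $u^N(\tau/N)\to\phi$ in $H^{s-2}$, uniformly for bounded $\tau$. Hence $b^N(\tau/N)$ and $c^N(\tau/N)$ converge in $W^{1,\infty}$. The limit of the first is
$$
b_\phi=\frac{\partial F}{\partial p}(\phi,\bar\phi,\nabla\phi,\nabla\bar\phi).
$$

Define
$$
z^N_\pm(\tau,x)=e^{\mp iN(\omega\cdot x-\tau Q(\omega))}\,v(\tau/N,x).
$$
These functions are bounded by $M$ in $L^\infty_\tau L^2_x$. Write (5.1) in terms of $z_-^N$ and divide by $N^2$. Every term tends to zero in distributions, except $-2Q(\omega)z^N_-$. It follows that $z_-^N\rightharpoonup0$.

Next write (5.1) in terms of $z_+^N$ and divide by $iN$:
$$
(\partial_\tau+2\omega^*\cdot\nabla)z^N_+=(b^N\cdot\omega)\,z^N_++(c^N\cdot\omega)\,\overline{z^N_-}+O_{L^\infty H^{-2}}(N^{-1}).
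$$
Also $z^N_+(0)\rightharpoonup i^s\psi$. So the weak limit $z$ of $z_+^N$ solves a transport equation, and
$$
z(\tau,x+2\tau\omega^*)=i^s\psi(x)\exp\int_0^\tau\omega\cdot b_\phi(x+2\tau'\omega^*)\,d\tau' . \tag{5.2}
$$
We have $\|z(\tau)\|_2\le M$. Concentrating $\psi$ near a point, we deduce
$$
\int_0^\tau\omega\cdot\operatorname{Re}b_\phi(x+2\tau'\omega^*)\,d\tau'\le\log(4M/\delta) \tag{5.3}
$$
for all $x$, all $\tau>0$ and all admissible $\phi$.

*Step 2: choice of $\phi$.* For suitable complex constants $\alpha_j,\beta_{jk}$,
$$
\operatorname{Re}\frac{\partial F_2}{\partial p_j}=\operatorname{Re}\Big(\alpha_ju+\sum_k\beta_{jk}p_k\Big).
$$
By the trace inequality on lines, $F-F_2$ contributes $O(\|\phi\|_{H^s}^2)$ to (5.3).

Write $x=y\omega^*+x'$ with $x'\perp\omega^*$. Take
$$
\phi=R^{-2/3}\chi(y/R)\,\zeta(x'),
$$
where $\chi,\zeta$ are smooth and compactly supported and $\int\chi=1$. Then $\|\phi\|_{H^s}=O(R^{-1/6})$. On a segment of the line $x'=0$ that crosses the whole support of $\phi$, the integral in (5.3) equals
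$$
\frac12R^{1/3}\operatorname{Re}\Big((\alpha\cdot\omega)\,\zeta(0)+\sum_{j,k}\omega_j\beta_{jk}\,\partial_k\zeta(0)\Big)+o(1),\qquad R\to\infty .
$$

The value $\zeta(0)$ is an arbitrary complex number, and $\nabla\zeta(0)$ is an arbitrary complex vector orthogonal to $\omega^*$. So (5.3) forces $\alpha\cdot\omega=0$ and $\beta^{T}\omega\in\mathbb C\,\omega^*$. By continuity, this holds for every unit vector $\omega$.

Hence $\alpha=0$, and every nonzero real vector is an eigenvector of $\operatorname{diag}(\varepsilon_j)\,\beta^T$. This matrix is therefore a scalar $\lambda$, so $\beta_{jk}=\lambda\varepsilon_j\delta_{jk}$. This is (E) for $F_2$. $\square$

**Remark 5.1.** Let $F=i(\operatorname{Re}u)\partial_1u$ and $\omega=e_1$. Take $\psi\in C_c^\infty$ and
$$
\phi=2\pi R^{-1}\chi(\varepsilon_1x_1/R)\,\zeta(x').
$$
Here $\chi\in C_c^\infty(1,2)$ and $\zeta\in C_c^\infty$ are real, $\int\chi=1$, and $\zeta=1$ on the projection of $\operatorname{supp}\psi$. Then $\|\phi\|_{H^s}\to0$ as $R\to\infty$. However, for large $R$ and $\tau$, the limit (5.2) is the negative of the limit obtained with $\phi=0$. So the solution map is not uniformly continuous from any ball of $H^s$ centered at $0$ to $C([0,1];H^s)$.
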